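\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{corr}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\wh}{\widehat}

\title{Sharp asymptotics for adsorbed self-avoiding walks\\
pulled in an arbitrary direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An adsorbing self-avoiding walk, pulled at its last vertex in the direction
normal to the surface, is known to have limiting free energy
$\max[\kappa,\lambda]$, where $\kappa$ is the free energy of adsorption and
$\lambda$ that of pulling. We extend this formula to every direction of the
force, and then determine the partition function up to an exponentially small
relative error. On the square lattice, and in every dimension if the force has a
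tangential component, the generating function has a simple pole in the adsorbed
and ballistic phases and a double pole on the boundary between them. In these
cases the adsorbed free energy and the phase boundary are analytic, and on the
boundary the density of visits is asymptotically uniform on an interval. Finally
we prove that under a non-zero tangential force the adsorption transition is of
second order, with a quadratic singularity, in every dimension.
\end{abstract}

\section{Introduction}

The rigorous study of self-avoiding walks at an attractive impenetrable surface
goes back to Hammersley, Torrie and Whittington \cite{HTW}, who constructed the
free energy $\kappa(a)$ of a walk with weight $a$ per visit and showed that it
is singular. A walk which is pulled away from an inert surface, with weight $y$
per unit height of its last vertex, has a free energy $\lambda(y)$ \cite{JOTW}.
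Janse van Rensburg and Whittington \cite{JW} combined the two effects. Their
main theorem says that the partition function of $n$-step walks satisfies
\begin{equation}
C_n(a,y)=\exp\big(n\max[\kappa(a),\lambda(y)]+o(n)\big).
\label{eq:JW}
\end{equation}
Guttmann, Jensen and Whittington \cite{GJW} deduced that desorption by the force
is a first order transition, and Beaton \cite{Beaton} proved that $\lambda$ has
its critical point at $y=1$.

Finer information has been available in the absence of a surface, where the
Ornstein--Zernike theory of Chayes and Chayes \cite{CC}, Ioffe \cite{Ioffe} and
Ioffe and Velenik \cite{IV} gives analyticity and exact asymptotics for pulled
walks. For adsorbing walks the corresponding statements have, to our knowledge,
rested on numerical work and on solvable models. Series analysis on the square
lattice indicates a simple pole of the generating function in the adsorbed and
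ballistic phases, and a double pole between them \cite{GJW}. Pulling at an angle
was raised as an open problem in \cite{JW}. It is solved for partially directed
walks \cite{OW,OP}, where a tangential force gives a second order transition,
and it has recently been simulated for self-avoiding walks \cite{BBO}.

In this paper the force has an arbitrary tangential component $g$. We first
extend (\ref{eq:JW}) to this model (Theorem \ref{th:limit}). Our main result
(Theorem \ref{th:main}) is that if $d=2$ or $g\ne0$, then everywhere outside the
closed free phase
\begin{equation}
C_n=e^{n\max[\kappa,\lambda]}\,\big(1+O(e^{-cn})\big)\times
\begin{cases} D & \text{if }\kappa\neq\lambda,\\ Dn+D' & \text{if }\kappa=\lambda,\end{cases}
\label{eq:main}
\end{equation}
with $c,D>0$. When $\lambda>\kappa$ this holds for all $d$ and $g$. The case
$d=2$, $g=0$ proves the pole structure observed in \cite{GJW}. Neither the
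attraction nor the force is assumed to be strong. We deduce that there is no
further transition inside the adsorbed phase (Theorem \ref{th:analytic}) and
find the limit law at coexistence (Theorem \ref{th:coex}). For $g\neq0$ we also
determine the order of the adsorption transition (Theorem \ref{th:order}).

The method is a renewal decomposition of the kind introduced by Kesten
\cite{Kesten}, together with a mass gap as in \cite{CC,Ioffe,IV}. The idea of
creating renewal points by a many-valued map is taken from Duminil-Copin and
Hammond \cite{DCH}. What has to be added is a renewal structure in the surface
which is compatible with the one in the bulk, and a planar argument which
produces the mass gap when no force acts along the surface.

\section{Thermodynamic limits and monotonicity}

We work on $\Z^d$, $d\ge2$, with unit vectors $e_1,\dots,e_d$. All walks are
self-avoiding. For a walk $\omega=(\omega_0,\dots,\omega_n)$ of length
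$|\omega|=n$, let $x_i$ and $z_i$ be the first and last coordinates of
$\omega_i$. We call $z_i$ the \emph{height}. A \emph{half-space walk} has
$z_i\ge0$ for all $i$, and it is \emph{positive} if it starts at the origin. A
\emph{visit} is a time $i\ge1$ with $z_i=0$, and $v(\omega)$ is the number of
visits. A positive walk is a \emph{loop} if $z_n=0$ and a \emph{tail} if it has
no visits.

For $a,y>0$ and $g\in\R^{d-1}$, regarded as a vector parallel to the surface,
the weight of a half-space walk is
\[
w(\omega)=a^{v(\omega)}\,y^{z_n-z_0}\,e^{g\cdot(\omega_n-\omega_0)} .
\]
It is multiplicative under concatenation. Let $C_n(a,y,g)$ and $L_n(a,g)$ be the
total weights of $n$-step positive walks and loops. The model of \cite{JW} is
the case $g=0$. By symmetry we may take $g_1\ge0$, with $g_1>0$ if $g\ne0$.

Let $W_n(a,y,g)$ be the supremum, over starting vertices, of the total weight of
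$n$-step half-space walks. For $F\in\R^d$ let $Z_n(F)=\sum e^{F\cdot\omega_n}$,
summed over all $n$-step walks from the origin in $\Z^d$. Both sequences are
submultiplicative, so we can define
\[
\kappa(a,g)=\lim_{n\to\infty}\tfrac1n\log W_n(a,1,g),\qquad
\Lambda(F)=\lim_{n\to\infty}\tfrac1n\log Z_n(F),
\]
and $Z_n(F)\ge e^{n\Lambda(F)}$. By H\"older's inequality $\kappa$ is convex in
$(\log a,g)$ and $\Lambda$ is convex, so both are continuous. Put
\[
\lambda(y,g)=\Lambda(g,\max[\log y,0]),\qquad
\psi(a,y,g)=\max[\kappa(a,g),\lambda(y,g)].
\]

We recall the unfolding operation of Hammersley and Welsh \cite{HW}; see also
\cite{HTW}. A walk is \emph{unfolded}, with \emph{span} $x_n-x_0$, if
$x_0\le x_i\le x_n$ for all $i$. There is a map from $n$-step walks to unfolded
$n$-step walks which is at most $e^{O(\sqrt n)}$-to-one, changes only the
$x$-coordinates, and does not decrease $x_n-x_0$. The same is true in any other
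coordinate direction.

Let $\omega^*$ be obtained from $\omega$ by reversing time and changing the
signs of the first $d-1$ coordinates. This exchanges the initial and final
heights, preserves the tangential displacement, and takes unfolded walks to
unfolded walks. When $y=1$ it preserves the symmetrized weight
\[
\bar w(\omega)=w(\omega)\,a^{(\mathbf 1[z_0=0]-\mathbf 1[z_n=0])/2},
\]
which is again multiplicative.

\begin{lemm}\label{le:loops}
$\lim_{n\to\infty}\frac1n\log L_n(a,g)=\kappa(a,g)$.
\end{lemm}
\begin{proof}
Take $y=1$. Clearly $L_n\le W_n$. By unfolding, for each $m$ there are heights
$h,h'$ such that the unfolded $m$-step half-space walks from a given vertex at
height $h$ to height $h'$ have weight at least $e^{m\kappa-o(m)}$. Using
$\omega^*$, the same holds from $h'$ to $h$. Start with a vertical segment up to
height $h$, add an even number of these walks, going alternately to $h'$ and to
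$h$, and descend vertically to the surface. Separate consecutive parts by a step
$e_1$, and adjust the length by final steps $e_1$. This gives
$\liminf\frac1n\log L_n\ge(m\kappa-o(m))/(m+1)$. Let $m\to\infty$.
\end{proof}

The loop and tail decomposition of \cite{JW} now applies for every $g$.

\begin{theo}\label{th:limit}
For all $a,y>0$ and $g\in\R^{d-1}$,
$\lim_{n\to\infty}\frac1n\log C_n(a,y,g)=\psi(a,y,g)$.
If $y\ge1$ the same holds with $W_n$ in place of $C_n$.
\end{theo}
\begin{proof}
Starting from a height greater than $n$ shows that $\kappa(a,g)\ge\lambda(1,g)$.
So for $y\le1$ we have $\psi=\kappa$, and $L_n\le C_n\le W_n(a,1,g)$ gives the
result. Let $y\ge1$. Splitting a half-space walk at its last visit, if it has
one, gives
\[
C_n(a,y,g)\le W_n(a,y,g)\le\sum_{m=0}^nW_m(a,1,g)\,Z_{n-m}(g,\log y)
=e^{n\psi+o(n)} .
\]
On the other hand $C_n\ge L_n$. Unfolding arbitrary walks in the $z$-direction
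and prefixing a step $e_d$ produces tails, so also $C_n\ge e^{n\lambda-o(n)}$.
\end{proof}

In particular $\kappa(a,0)$ and $\lambda(y,0)$ are the functions in
(\ref{eq:JW}). We shall need to know that an arbitrarily small force raises the
free energy. Without a surface interaction this is known \cite{Beaton,IV}. The
following proof is a matrix version of the Hammersley--Welsh argument.

\begin{lemm}\label{le:strict}
The function $\kappa(a,g)$ is strictly increasing in $g_1\ge0$, and $\Lambda(F)$
is strictly increasing in each coordinate $F_k\ge0$.
\end{lemm}
\begin{proof}
Let $g_1>0$ and $g^0=g-g_1e_1$. By convexity it is enough to prove that
$\kappa(a,g^0)<\kappa(a,g)$. Give a half-space walk the weight
$t^{|\omega|}\bar w(\omega)$ with parameters $(a,1,g^0)$. Let $U_r(h,h')$ be the
weight of the unfolded walks of span $r\ge0$ from a given vertex at height $h$
to height $h'$. The matrix $U_r$ is symmetric and non-negative. Norms of
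matrices are operator norms on $\ell^2(\{0,1,\dots\})$.

Suppose that $t<e^{-\kappa(a,g)}$ and put $b=t\min[a,1]$. Concatenating $k$
unfolded walks of span $r$, each followed by a step $e_1$, shows that
\[
(be^{g_1r}U_r)^k(h,h)\le\sum_nt^nW_n(a,1,g)<\infty\qquad\text{for all }k,h.
\]
The powers of any finite principal submatrix of $be^{g_1r}U_r$ therefore have
bounded trace. Hence $\|U_r\|\le b^{-1}e^{-g_1r}$. By monotone convergence this
also holds at $t=e^{-\kappa(a,g)}$, which we now fix.

Split a walk at a time where $x$ is least. Split the later part at the last time
where $x$ is greatest, the remainder at the last time where $x$ is least, and so
on. Treat the earlier part in the same way with time reversed. The pieces are
alternately unfolded walks and mirror images of unfolded walks, and reflection
preserves the weight since $g^0_1=0$. In each part the spans are monotone and no
value occurs more than twice. So if $M_n(h,h')$ is the weight of all $n$-step
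half-space walks from $h$ to $h'$, and $\chi=\sum_nM_n$, then
\[
\|\chi\|\le\prod_{r\ge0}(1+\|U_r\|)^4<\infty .
\]
Splitting an $n$-step walk into $k+1$ possibly empty parts in all ways gives
$\binom{n+k}{k}M_n\le\chi^{k+1}$ entrywise. With
$k=\lfloor n/(2\|\chi\|)\rfloor$ we obtain $\|M_n\|\le2^{-k}\|\chi\|$. Each row
of $M_n$ has at most $2n+1$ non-zero entries, so $t^nW_n(a,1,g^0)$ decays
exponentially, as required.

For $\Lambda$ use the same argument in the $k$-th coordinate direction. There is
no surface, so we sum over all endpoints and the matrices become numbers.
\end{proof}

From now on $g$ is fixed, and we write $\kappa(a)$, $\lambda(y)$ and
$\kappa_0=\lambda(1)$. We have $\kappa(a)=\kappa_0$ for $a\le1$, while
$\kappa(a)\ge\log a$. So there is an $a_c=a_c(g)\in[1,\infty)$ such that
$\kappa(a)=\kappa_0$ for $a\le a_c$ and $\kappa$ is strictly increasing for
$a\ge a_c$. The function $\lambda$ is strictly increasing and unbounded for
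$y\ge1$. Thus $\psi=\kappa_0$ exactly in the closed \emph{free} phase
$a\le a_c$, $y\le1$. The \emph{adsorbed} phase $\kappa>\lambda$ and the
\emph{ballistic} phase $\lambda>\kappa$ are separated by the curve $y=y_c(a)>1$,
$a>a_c$, on which $\lambda(y)=\kappa(a)$.

\section{The partition function}

In this section we prove (\ref{eq:main}) under the hypothesis
\begin{equation}
\psi>\kappa_0,\quad\text{and at least one of}\quad
d=2,\quad g\neq0,\quad\lambda>\kappa .
\tag{H}
\end{equation}
We first factorize the generating function, and then show that the factors
converge beyond its radius of convergence.

\subsection{Cuts and generating functions}

For a linear function $\phi$ on $\R^d$ write $\phi_i=\phi(\omega_i)$. A time
$s\in\{1,\dots,n\}$ is a \emph{$\phi$-cut} if $\phi_i<\phi_s$ for all $i<s$ and
$\phi_j>\phi_s$ for all $j>s$. It is \emph{internal} if $s<n$. Let
\[
\phi^\pm=2z\pm x,\qquad
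\Sigma=\begin{cases}\{+\}&\text{if }g\ne0,\\ \{+,-\}&\text{if }g=0,\end{cases}
\qquad \Phi=\{z\}\cup\{\phi^\sigma:\sigma\in\Sigma\}.
\]
These functions are integer valued on the lattice and change by at most 2 in one
step. We use the following kinds of cut.
\begin{itemize}
\item A \emph{surface cut of type} $\sigma\in\Sigma$ is a visit which is a
$\phi^\sigma$-cut.
\item A \emph{bulk cut} is a time, not a visit, which is a $\phi$-cut for every
$\phi\in\Phi$.
\item An \emph{$x$-cut} is a cut for $\phi=x$. These are needed only in
Section \ref{sec:order}.
\end{itemize}
If a positive walk has a surface cut of type $\sigma$, then $\sigma x>0$ at that
visit and at every later one. So all its surface cuts have the same type.

Define the following sets of positive walks.
\begin{itemize}
\item $E_0$ consists of the walks with no surface cut, and $E_+\subset E_0$ of
those with $\phi^+>0$ after time 0.
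\item $P$ consists of the walks whose first surface cut is at the final time and
has type $+$, and $J\subset P$ of those with $\phi^+>0$ after time 0.
\item For $\bullet\in\{0,+\}$, $N_\bullet$ consists of the walks in $E_\bullet$
with no bulk cut, and $R_\bullet$ of the walks in $E_\bullet$ whose first bulk
cut is at the final time.
\item $Q\subset N_0$ and $I\subset R_0$ consist of the walks on which every
$\phi\in\Phi$ is positive after time 0.
\end{itemize}
The empty walk belongs to $N_\bullet$ and $Q$, the step $e_1$ to $P$ and $J$,
and the step $e_d$ to $R_\bullet$ and $I$. For a set $S$ of walks put
$\wh S(t)=\sum_{\omega\in S}w(\omega)t^{|\omega|}$, and let
$\wh C(t)=\sum_nC_nt^n$.

\begin{lemm}\label{le:factor}
As formal power series,
\begin{equation}
\wh C=\wh N_0+\frac{\wh R_0\wh Q}{1-\wh I}
+\frac{|\Sigma|\,\wh P}{1-\wh J}
\left(\wh N_++\frac{\wh R_+\wh Q}{1-\wh I}\right).
\label{eq:factor}
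\end{equation}
\end{lemm}
\begin{proof}
Suppose that a walk is split at a $\phi$-cut. Any other time is then a
$\phi$-cut of the whole walk exactly when it is one for the part containing it.
Conversely, a walk which ends at its strict maximum of $\phi$ can be followed by
any walk which starts at its strict minimum, and the result is self-avoiding.

A positive walk with surface cuts of type $+$ is therefore, uniquely, a member
of $P$, followed by a sequence of members of $J$, followed by a member of $E_+$.
All such concatenations occur. When $g=0$, type $-$ gives the same contribution
by reflection. Hence $\wh C=\wh E_0+|\Sigma|\wh P\wh E_+/(1-\wh J)$.

Now split a member of $E_\bullet$ at its own bulk cuts. After the first of them
there are no visits, and every $\phi\in\Phi$ exceeds all the values it took up
to that cut. So membership of $E_\bullet$ depends only on the first piece, and
the later pieces keep their weights when translated to the origin. This gives
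$\wh E_\bullet=\wh N_\bullet+\wh R_\bullet\wh Q/(1-\wh I)$.
\end{proof}

\subsection{Bounds on walks without cuts}

In this subsection $y\ge1$. A family of half-space walks is \emph{negligible} if
there are $B,c>0$ such that its $n$-step members from any given starting vertex
have total weight at most $Be^{n(\psi-c)}$.

\begin{lemm}\label{le:sparse}
Let $\mathcal G$ be negligible and $\epsilon>0$. For all large $\ell$ the
following family is negligible: the walks $\omega$ which contain edge-disjoint
subwalks from $\mathcal G$, each of length at least $\ell$, with total length at
least $\epsilon|\omega|$.
\end{lemm}
\begin{proof}
Let $B\ge1$ and $c$ be constants for $\mathcal G$ and put $\delta=c\epsilon/3$.
By Theorem \ref{th:limit} we can increase $B$ so that
$W_m\le Be^{m(\psi+\delta)}$ for all $m$. An $n$-step walk contains at most
$n/\ell$ of the subwalks. Choose their first and last times, and ignore
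avoidance between the resulting pieces. This bounds the weight by
\[
\Big(\sum_{k\le n/\ell}\tbinom nk\Big)^2B^{2n/\ell+1}\,
e^{n(\psi+\delta-c\epsilon)} .
\]
For large $\ell$ the factor before the exponential is $O(e^{\delta n})$.
\end{proof}

Call a time $s\ge1$ \emph{$\ell$-local for} $\phi$ if $\phi_i\le\phi_s$ for all
$i\le s-\ell$ and $\phi_j\ge\phi_s$ for all $j\ge s+\ell$. This property
persists when $\ell$ is increased. A \emph{$\phi$-backtrack} is a walk with
$\phi_n\le\phi_0$.

\begin{corr}\label{co:local}
Suppose that $\phi$-backtracks are negligible, and let $\epsilon>0$. For large
$\ell$, the walks $\omega$ in which at least $\epsilon|\omega|$ times are not
$\ell$-local for $\phi$ are negligible.
\end{corr}
\begin{proof}
Each such time lies in a time interval of length at least $\ell$ on which the
walk is a backtrack. A minimal subcover by these intervals splits into two
families of disjoint intervals. One of the families covers at least
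$\epsilon|\omega|/2$ times, and so has total length at least
$\epsilon|\omega|/4$. Apply Lemma \ref{le:sparse}.
\end{proof}

The lemma and its corollary hold, with the same proofs, for walks in $\Z^d$
with no surface, if we omit the factor $a^v$ and replace $\psi$ by $\lambda$.

For each kind of cut we define a \emph{site} of that kind by replacing
``$\phi$-cut'' in the definition by ``$\ell$-local for $\phi$''. Thus a surface
site is a visit, and a bulk site is not. We show that typical walks have many
sites, and then that sites can be turned into cuts.

\begin{lemm}\label{le:sites}
Assume {\rm(H)} and $y>1$. There are $\ell$ and $\epsilon>0$ such that every
positive walk $\omega$ outside a negligible family has at least
$\epsilon|\omega|$ bulk sites, or at least $\epsilon|\omega|$ surface sites of
one type.
\end{lemm}
\begin{proof}
We may suppose that $n=|\omega|$ is large. Put $f=\log y>0$ and $F=(g,f)$, and
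identify each $\phi\in\Phi$ with its gradient. We claim that for small
$\delta>0$
\begin{equation}
\Lambda(F-\delta\phi)<\Lambda(F)=\lambda\qquad(\phi\in\Phi).
\label{eq:tilt}
\end{equation}
If $\phi=z$ or $g_1>0$, this is Lemma \ref{le:strict}. If $g=0$, then
$F-\delta\phi^\pm$ is a convex combination of $\mp(f-\delta)e_1$ and
$(f-\delta)e_d$. Convexity, symmetry and Lemma \ref{le:strict} then give
$\Lambda(F-\delta\phi^\pm)\le\Lambda((f-\delta)e_d)<\lambda$. Replacing $F$ by
$F-\delta\phi$ does not decrease the weight of a $\phi$-backtrack. So
(\ref{eq:tilt}) shows that $\phi$-backtracks are negligible in the model with no
surface.

\emph{Walks with few visits.} By Corollary \ref{co:local} for that model, there
are $\ell$ and $c>0$ such that the walks in $\Z^d$ in which more than $n/2$
times fail to be $\ell$-local for some $\phi\in\Phi$ have weight
$O(e^{n(\lambda-c)})$. Choose $0<\theta<1/4$ with
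$\theta\log\max[a,1]<c/2$. Outside a negligible family, a positive walk with
fewer than $\theta n$ visits then has at least $n/4$ bulk sites.

It remains to treat the walks with $v\ge\theta n$. There are three cases.

\emph{The case $\lambda>\kappa$.} There is an $a'>a$ with the same value of
$\psi$. These walks have weight at most $(a/a')^{\theta n}C_n(a',y,g)$, so they
are negligible.

\emph{The case $g_1>0$.} For small $\delta$, Lemma \ref{le:strict} gives
$\psi(a,ye^{-2\delta},g-\delta e_1)<\psi(a,y,g)$. By Theorem \ref{th:limit},
$\phi^+$-backtracks in the half-space are negligible. Corollary \ref{co:local}
allows us to assume that fewer than $\theta n/2$ times are not $\ell$-local for
$\phi^+$. This leaves at least $\theta n/2$ surface sites.

\emph{The case $d=2$, $g=0$.} Let $0=\tau_0<\tau_1<\dots<\tau_v$ be the times
spent in the surface and put $X_k=x_{\tau_k}$. The $X_k$ are distinct integers,
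and by reflection we may assume that $X_v>0$. The subwalks between consecutive
$\tau_k$ are called \emph{excursions}. Each has weight $a$, so excursions form a
negligible family because $\psi>\kappa_0=\Lambda(0)$. Backtracks without visits
are negligible by (\ref{eq:tilt}). Put $\eta=\theta/20$. By Lemma
\ref{le:sparse} there is an $M$ such that, outside a negligible family,
\begin{itemize}
\item[(a)] the \emph{long} excursions, meaning those of length at least $M$,
have total length less than $\eta n$;
\item[(b)] $\phi^+\ge X_v-2\eta n$ at all times after $\tau_v$.
\end{itemize}
Put $M'=(2M+1)^2$, and discard the index $k$ if
\begin{itemize}
\item[(i)] $X_k$ is within distance $2m$ of the starting point of a long
excursion of length $m$, or
\item[(ii)] $|X_k-X_v|\le2\eta n$, or
\item[(iii)] $\tau_k\le M'$ or $\tau_k\ge n-M'$, or
\item[(iv)] $X_k$ is the largest or smallest of $X_0,\dots,X_v$.
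\end{itemize}
At most $9\eta n+O(1)$ indices are discarded, including $0$ and $v$. At least
$\theta n/2$ remain. Each remaining $k$ satisfies
\begin{equation}
X_i<X_k<X_j\qquad\text{for all }i<k<j .
\label{eq:ordered}
\end{equation}
To see this, suppose that an excursion has its two ends strictly on opposite
sides of $X_k$. By (i) it is not long. Closing it below the surface gives a
Jordan curve around $\omega_{\tau_k}$ which encloses fewer than $M'$ vertices of
the half-plane. If the excursion comes before $\tau_k$, the whole walk after
$\tau_k$ is trapped inside this curve. If it comes later, the walk before
$\tau_k$ is trapped. Both contradict (iii). So $X_0,\dots,X_{k-1}$ lie on one
side of $X_k$, and $X_{k+1},\dots,X_v$ lie on one side. The sides differ by
(iv), and $X_v>X_0$ gives (\ref{eq:ordered}).

List the remaining visits as $s_1<s_2<\cdots$. Their $x$-coordinates increase
strictly. The differences $s_{p+2M}-s_{p-2M}$ sum to at most $4Mn$. So if
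$\ell\ge32M/\theta$, at least $\theta n/4$ of them are defined and at most
$\ell$. We check that $s=s_p$ is $\ell$-local for $\phi^+$ for each such $p$.

A time $i\le s-\ell$ belongs to an excursion which starts no later than
$s_{p-2M}$. By (\ref{eq:ordered}) it starts at some $X\le x_s-2M$. Let $m$ be
its length. Then $X+2m\le x_s$: this is clear if $m<M$, and it follows from (i)
otherwise. Hence $\phi^+_i\le X+2m\le\phi^+_s$. In the same way
$\phi^+_j\ge\phi^+_s$ if $s+\ell\le j<\tau_v$. For $j\ge\tau_v$ this inequality
follows from (b), (ii) and (\ref{eq:ordered}). So there are at least
$\theta n/4$ surface sites of type $+$.
\end{proof}

\begin{lemm}\label{le:surgery}
Fix $\ell$, $\epsilon>0$ and a kind of cut: surface cuts of one type, bulk cuts,
or $x$-cuts. The half-space walks $\omega$ which have at least
$\epsilon|\omega|$ sites of this kind, but no internal cut of this kind, are
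negligible.
\end{lemm}
\begin{proof}
In this proof ``cut'' and ``site'' refer to the chosen kind, and $B$ denotes
constants which depend only on $\ell,d,a,y,g$. By reflection we can omit type
$-$. In the three cases let $\Psi=\{\phi^+\},\Phi,\{x\}$ and
$\phi^*=\phi^+,z,x$ respectively. For a site $s$ and $\phi\in\Psi$,
\begin{equation}
\phi\le\phi_s+2\ell\ \text{ on }[0,s+\ell],\qquad
\phi\ge\phi_s-2\ell\ \text{ on }[s-\ell,n].
\label{eq:window}
\end{equation}
For each $n$-step walk in the family, with $n$ large, fix
$N=\lfloor\epsilon n/(4\ell+2)\rfloor$ sites in $(\ell,n-\ell)$ which are more
than $2\ell$ apart. Select any $m\ge1$ of them.

\emph{The construction.} For each selected site $s$, let $i\in[s-\ell,s]$
maximize $\phi^*$ on $[0,s]$, and let $j\in[s,s+\ell]$ minimize $\phi^*$ on
$[s,n]$. These times exist by locality; break ties by a fixed rule. Replace the
steps between $i$ and $j$ by a \emph{connector} with one marked vertex, and keep
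all other steps. With $r=4\ell+1$ the connectors are as follows.
\begin{itemize}
\item For surface cuts: $r$ steps $e_1$, a vertical descent to the surface,
$r+1$ steps $e_1$, and a vertical ascent to height $z_j$. Mark the vertex
reached after $r$ of the $r+1$ steps.
\item For bulk cuts: $2r$ steps $e_d$. Mark the middle vertex.
\item For $x$-cuts: one step $e_1$, a vertical segment to height $z_j$, and two
steps $e_1$. Mark the last vertex but one.
\end{itemize}
The new path $\omega'$ consists of $m+1$ translated \emph{pieces} of $\omega$
separated by $m$ connectors.

On a connector $\phi^*$ has its strict minimum at the first vertex and its
strict maximum at the last, and the marked vertex is a $\phi^*$-cut. (In the
surface case we use $z_i\le\ell$.) On a piece, $\phi^*$ is least at the first
vertex if a connector precedes it, and greatest at the last vertex if one
follows it. So $\omega'$ is self-avoiding, and the marked vertices are
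$\phi^*$-cuts of $\omega'$. In the bulk case every $\phi\in\Phi$ has these
properties on the pieces up to an error $4\ell$, by (\ref{eq:window}), and
increases by at least $r>4\ell$ along each half of a connector. Hence the marked
vertices are cuts in all three cases.

For surface cuts and $x$-cuts the pieces keep their heights. In the bulk case
all pieces but the first are raised. This destroys at most $\ell$ visits, since
the first selected site $s$ has $z_s>0$ and there is no visit from time $s+\ell$
on. So $\omega'$ is a half-space walk, with $|\omega'|\le n+Bm$ and
$w(\omega)\le B^mw(\omega')$.

\emph{The number of preimages.} Consider the cuts of $\omega'$ in one piece.
Every $\phi\in\Psi$ takes strictly increasing integer values at them, between
its values at the two ends of the piece. Omit the first $4\ell+1$ and the last
$4\ell+1$. At any other cut each $\phi$ is more than $4\ell$ above its initial
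value and more than $4\ell$ below its final value. By (\ref{eq:window}), the
corresponding time would be an internal cut of $\omega$, and there is none.
Therefore $\omega'$ has at most $Bm$ cuts, counting those in the connectors.

To recover $\omega$ and the selected sites from $\omega'$, it is enough to say
which cuts are marked and to give, for each of them, the steps of the connector,
the deleted steps and the position of the site among them. So there are at most
$B^m$ preimages.

Let $S_n$ be the weight of the $n$-step walks in the family from a given vertex.
We have shown that
\[
\binom Nm S_n\le B^m\sum_{n'\le n+Bm}W_{n'}\le B_1^m\,e^{n\psi+o(n)}
\]
for a constant $B_1\ge1$, uniformly in the starting vertex and in
$1\le m\le N$. Take $m=\lfloor N/(2B_1)\rfloor$. Then $\binom Nm\ge(2B_1)^m$, so
$S_n\le2^{-m}e^{n\psi+o(n)}$.
\end{proof}

\subsection{The poles of the generating function}

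We return to arbitrary $y>0$.

\begin{lemm}\label{le:gap}
Assume {\rm(H)} at $(a,y)$. There is a $\rho>e^{-\psi}$ such that
$\wh P,\wh J,\wh N_\bullet,\wh R_\bullet,\wh Q,\wh I$ converge absolutely and
are jointly analytic for $|t|\le\rho$ and complex parameters near $(a,y)$.
\end{lemm}
\begin{proof}
A walk in any of these sets has no internal surface cut and no internal bulk
cut. (Loops have no bulk cuts at all.) If $y>1$, such walks are negligible by
Lemmas \ref{le:sites} and \ref{le:surgery}. If $y\le1$, then (H) implies
$\kappa>\lambda$. We can then raise $y$ to a value slightly above 1, which
preserves $\psi$ and (H) and does not lower the weight of any positive walk. In
either case the coefficients are $O(e^{n(\psi-c)})$. A small complex change of
$(a,y)$ multiplies the modulus of the weight of an $n$-step walk by at most
$e^{cn/2}$.
\end{proof}

\begin{lemm}\label{le:roots}
We have $\wh J(t)<1$ for $0\le t<e^{-\kappa}$ and $\wh I(t)<1$ for
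$0\le t<e^{-\lambda}$. If $y>1$, then $\wh I(e^{-\lambda})=1$. If $a>a_c$, and
$d=2$ or $g\ne0$, then $\wh J(e^{-\kappa})=1$. In these ranges $\lambda(y)$ and
$\kappa(a)$ are real analytic.
\end{lemm}
\begin{proof}
The series $\sum_k\wh J^{\,k}$ and $\sum_k\wh I^{\,k}$ count distinct loops and
distinct tails. This gives the first sentence.

Notice that $\wh J$ does not depend on $y$ and $\wh I$ does not depend on $a$.
For the statement about $\wh J$ take $y=1$. Then (H) holds and
$\psi=\kappa>\lambda$, so $\wh I(e^{-\kappa})<1$. If also
$\wh J(e^{-\kappa})<1$, then by (\ref{eq:factor}) and Lemma \ref{le:gap} the
series $\wh C$ converges at some $t>e^{-\psi}$, contrary to Theorem
\ref{th:limit}. So $\wh J(e^{-\kappa})=1$. Since $\partial_t\wh J>0$, the
implicit function theorem shows that $\kappa$ is analytic. For $\wh I$ take
$a=1$, so that $\lambda>\kappa=\kappa_0$, and argue in the same way.
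\end{proof}

These results together give the main theorem.

\begin{theo}\label{th:main}
Assume {\rm(H)} at $(a,y)$. According as $\kappa>\lambda$, $\lambda>\kappa$ or
$\kappa=\lambda$ at this point, let
\[
\Delta(t)=1-te^\kappa,\qquad \Delta(t)=1-te^\lambda\qquad\text{or}\qquad
\Delta(t)=(1-te^\kappa)(1-te^\lambda).
\]
There is a $\rho>e^{-\psi}$ such that $\wh C=G/\Delta$, where $G$ is jointly
analytic for $|t|\le\rho$ and parameters near $(a,y)$, and $D=G(e^{-\psi})>0$.
Consequently, for some $c>0$ and $D'\in\R$,
\[
C_n(a,y,g)=\begin{cases}
De^{n\psi}+O(e^{n(\psi-c)})&\text{if }\kappa\ne\lambda,\\
(Dn+D')e^{n\psi}+O(e^{n(\psi-c)})&\text{if }\kappa=\lambda.\end{cases}
\]
\end{theo}
\begin{proof}
If $\kappa<\psi$, then $|\wh J|<1$ on the disc $|t|\le e^{-\psi}$. If
$\kappa=\psi$, then (H) and Lemma \ref{le:roots} give $\wh J(e^{-\psi})=1$. The
coefficients of $\wh J$ are non-negative and that of $t$ is positive. So
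$e^{-\psi}$ is the only zero of $1-\wh J$ in this disc, and it is simple. Take
$\rho$ slightly larger than $e^{-\psi}$. By Rouch\'e's theorem and Lemma
\ref{le:roots}, $(1-te^\kappa)/(1-\wh J)$ is then jointly analytic for
$|t|\le\rho$ and nearby parameters, and it is positive at $t=e^{-\kappa}$. The
same statements hold for $\wh I$ and $\lambda$.

Substitution in (\ref{eq:factor}) shows that $G=\Delta\wh C$ is analytic. All
the numerators there are positive at $t=e^{-\psi}$, so $D>0$. The formula for
$C_n$ follows from the residue theorem on the circle $|t|=\rho$.
\end{proof}

\section{Phase transitions and the phase diagram}

\subsection{The adsorbed phase and its boundary}

Write $\E=a\kappa'(a)$ and $\E^\lambda=y\lambda'(y)$. Probabilities refer to
$n$-step positive walks chosen in proportion to $w$.

\begin{theo}\label{th:analytic}
Let $d=2$ or $g\neq0$. For $a>a_c$ the functions $\kappa(a)$ and $y_c(a)$ are
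real analytic, and $d^2\kappa/d(\log a)^2>0$. In the adsorbed phase
$(v-n\E)/\sqrt n$ converges in law to a centred normal variable whose variance
is this second derivative.
\end{theo}
\begin{proof}
By Lemma \ref{le:roots}, $\kappa$ is analytic and
$w(\omega)e^{-\kappa|\omega|}$ is a probability distribution on $J$. It has
exponential tails by Lemma \ref{le:gap}. Denote its mean by
$\langle\cdot\rangle$. Differentiating $\wh J(e^{-\kappa})=1$ gives
\[
\E=\frac{\langle v\rangle}{\langle|\omega|\rangle}>0,\qquad
\frac{d^2\kappa}{d(\log a)^2}
=\frac{\langle(v-\E|\omega|)^2\rangle}{\langle|\omega|\rangle}.
\]
The last expression is positive, because $v/|\omega|$ takes different values on
the members $(e_1)$ and $(e_d,e_1,-e_d,e_1,e_1,e_1)$ of $J$. In the same way
$\wh I(e^{-\lambda})=1$ gives $\E^\lambda>0$ for $y>1$, so
$y_c=\lambda^{-1}\circ\kappa$ is analytic. In the adsorbed phase the estimate of
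Theorem \ref{th:main} is locally uniform in $a$, with $D$ continuous. Applying
it at $ae^{p/\sqrt n}$, $p\in\R$, gives convergence of the moment generating
functions.
\end{proof}

On the phase boundary the walk does not choose between the two pure phases.
Instead every proportion of them is equally likely. Behaviour of this kind has
been described in the physics literature; see \cite{SKPB}.

\begin{theo}\label{th:coex}
Let $d=2$ or $g\ne0$, and let $a>a_c$ and $y=y_c(a)$. For all real $p,q$,
\begin{equation}
\lim_{n\to\infty}\frac{C_n(ae^{p/n},ye^{q/n},g)}{C_n(a,y,g)}
=\int_0^1e^{\,p\E u+q\E^\lambda(1-u)}\,du .
\label{eq:fss}
\end{equation}
Hence $(v/n,z_n/n)$ converges in law to $(U\E,(1-U)\E^\lambda)$, where $U$ is
uniform on $[0,1]$.
\end{theo}
\begin{proof}
Put $\Theta_n(s)=s^{n+1}G(1/s)$, with $G$ as in Theorem \ref{th:main}. The
contribution of the two poles to $C_n$ is the divided difference of $\Theta_n$
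at $e^\kappa$ and $e^\lambda$. So, uniformly for parameters near $(a,y)$,
\[
C_n=\int_0^1\Theta_n'\big(ue^\kappa+(1-u)e^\lambda\big)\,du+O(\rho^{-n}),
\qquad \Theta_n'(s)=s^n\big(nG(1/s)+O(1)\big).
\]
At $(ae^{p/n},ye^{q/n})$ the argument of $\Theta_n'$ is
\[
e^{\psi(a,y,g)}\Big(1+\tfrac1n\big(p\E u+q\E^\lambda(1-u)\big)+O(n^{-2})\Big).
\]
This proves (\ref{eq:fss}). The ratio on its left is the moment generating
function of $(v/n,z_n/n)$.
\end{proof}

\subsection{The order of the adsorption transition}\label{sec:order}

We now let $a$ decrease to $a_c$. The symbol $\asymp$ means that the ratio of
the two sides lies between positive constants which depend only on $d$ and $g$.

\begin{theo}\label{th:order}
Let $d\ge2$ and $g\ne0$. As $a\downarrow a_c$,
\[
\kappa(a)-\kappa(a_c)\asymp(a-a_c)^2,\qquad \E(a)\asymp a-a_c,\qquad
\log y_c(a)\asymp a-a_c .
\]
In particular $\kappa$ is continuously differentiable on $(0,\infty)$, but not
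twice differentiable at $a_c$.
\end{theo}
\begin{proof}
Take $y=1$ and put $t_c=e^{-\kappa_0}$. We study the heights of the walk at its
$x$-cuts.

\emph{The transfer matrix.} At $a=a_c$, $x$-backtracks are negligible by Lemma
\ref{le:strict}. By Corollary \ref{co:local} and Lemma \ref{le:surgery}, so are
the walks with no internal $x$-cut. Hence there is a $\gamma>0$ such that, for
$a_c\le a\le a_ce^{\gamma}$ and $t\le t_ce^{\gamma}$,
\begin{equation}
\sum_{\substack{|\omega|=n\\ \text{no internal }x\text{-cut}}}
t^n\bar w(\omega)=O(e^{-3\gamma n}),
\label{eq:decay}
\end{equation}
uniformly in the starting vertex. Starting above height $n$ gives the same bound
for walks in $\Z^d$ with no surface.

Call a walk of positive length a \emph{link} if $x$ has its strict minimum at
the first vertex and its strict maximum at the last, and there is no internal
$x$-cut. Links can be concatenated freely, and the parts of a walk between
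consecutive $x$-cuts are links. Let $K(h,h')=K_{a,t}(h,h')$ be the sum of
$t^{|\omega|}\bar w(\omega)$ over half-space links from a given vertex at height
$h$ to height $h'$. Let $p_t(k)$ be the corresponding sum for links with height
increment $k$ when there is no surface, and put
$\wh p_t(s)=\sum_kp_t(k)e^{sk}$. The map $\omega\mapsto\omega^*$ shows that $K$
is symmetric and $p_t$ is even. The links $(e_1,\pm e_d,e_1)$ show that
$p_t(\pm1)$ and $K(h,h+1)$ are bounded below for $t$ near $t_c$.

Let $0\le s\le\gamma$ and $t\le t_ce^\gamma$. Splitting walks in $\Z^d$ at their
$x$-cuts and using (\ref{eq:decay}), we see that $\sum_nZ_n(g,s)t^n$ converges
exactly when $\wh p_t(s)<1$. So $\wh p_t(s)=1$ at $t=e^{-\Lambda(g,s)}$. Now let
$a>a_c$ be close to $a_c$, and put
\[
t=e^{-\kappa(a)},\qquad \delta=\kappa(a)-\kappa_0,\qquad \beta=\log y_c(a),
\qquad m=\wh p_t(0).
\]
Both $\delta$ and $\beta$ tend to 0 as $a\downarrow a_c$. From
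$\wh p_{t_c}(0)=1$ we get $1-m\asymp\delta$. Since $p_t$ is even,
$\wh p_t(s)-m\asymp s^2$ for $0<s\le\gamma$. As $\wh p_t(\beta)=1$, it follows
that
\begin{equation}
\beta\asymp\sqrt\delta,\qquad \wh p_t(\gamma)\ge1+c
\label{eq:beta}
\end{equation}
for a constant $c>0$, once $a$ is close enough to $a_c$.

\emph{The leading eigenvector.} We claim that $\|K\|=1$. For smaller $t$ the
entries $K^k(h,h)$ are bounded in $k$, so $\|K\|\le1$ as in the proof of Lemma
\ref{le:strict}. By (\ref{eq:decay}) and symmetry, $K$ is norm continuous in
$t$. If $\|K\|<1$, then $\sum_kK^k$ is therefore bounded at some
$t>e^{-\kappa}$. Split loops at their $x$-cuts. By (\ref{eq:decay}) the loops
with no $x$-cut have finite total weight, and the weights of the first and last
parts decay exponentially in the height of the adjacent cut. So $\sum_nL_nt^n$
would converge, contrary to Lemma \ref{le:loops}.

A link from $h$ to $h'$ which meets the plane $z=0$ has length at least $h+h'$.
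Hence
\begin{equation}
|K(h,h')-p_t(h'-h)|+a\,\partial_aK(h,h')=O(e^{-\gamma(h+h')}).
\label{eq:compact}
\end{equation}
Thus $K$ is a compact perturbation of an operator of norm at most $m<1$, and it
has a unit eigenvector with eigenvalue $\pm1$. The entries of $K$ are
non-negative, so taking absolute values gives a unit vector $\xi\ge0$ with
$K\xi=\xi$.

\emph{The shape of $\xi$.} We show that
\begin{equation}
\xi(h)\asymp\xi(0)\,e^{-\beta h}\qquad\text{uniformly in }h\ge0 .
\label{eq:shape}
\end{equation}
Let $f_s(h)=e^{-sh}$. By (\ref{eq:decay}), uniformly for $0\le s\le\gamma$,
\[
Kf_s(h)=\wh p_t(s)f_s(h)+O(e^{-2\gamma h}),
\]
since only links of length at least $h$ contribute to the error. Put
\[
u_0=f_0-\tfrac12f_\gamma,\qquad u_+=f_\beta-\tfrac12f_\gamma,\qquad
u_-=f_\beta+f_\gamma .
\]
Then $\frac12\le u_0\le1$ and $u_\pm\asymp f_\beta$. By (\ref{eq:beta}) there is
an $H\ge1$, independent of $a$, such that
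\[
Ku_0\le mu_0,\qquad Ku_+\le u_+,\qquad Ku_-\ge u_-\qquad\text{for }h\ge H .
\]
The first inequality gives a maximum principle: if $u$ is bounded, $u\le0$ for
$h<H$ and $u\le Ku$ for $h\ge H$, then $u\le0$ everywhere. Indeed, if
$S=\sup(u/u_0)$ were positive, then $u\le SKu_0\le Smu_0$ for $h\ge H$, and so
$S\le Sm$, which is false.

The equation $K\xi=\xi$ and the lower bound on $K(h,h+1)$ give
$\xi(h+1)\asymp\xi(h)$. So $\xi(0)>0$, and $\xi(h)\asymp\xi(0)$ for $h<H$. For a
large constant $B$ the maximum principle now applies to $\xi-B\xi(0)u_+$ and to
$B^{-1}\xi(0)u_--\xi$. This proves (\ref{eq:shape}). Since $\xi$ is a unit
vector, $\xi(0)^2\asymp\beta$.

\emph{The density of visits.} Keep $\xi$ fixed. The function
$a'\mapsto\langle\xi,K_{a',e^{-\kappa(a')}}\xi\rangle$ is differentiable, is at
most 1 near $a$, and equals 1 at $a$. Its derivative there vanishes, so
\[
\E(a)=\frac{\langle\xi,a\,\partial_aK\,\xi\rangle}
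{\langle\xi,t\,\partial_tK\,\xi\rangle}.
\]
The denominator is at least $\langle\xi,K\xi\rangle=1$, and it is bounded by
(\ref{eq:decay}). The numerator is $O(\xi(0)^2)$ by (\ref{eq:compact}) and
(\ref{eq:shape}). Its terms are non-negative, and the single step $e_1$ in the
surface contributes a positive multiple of $\xi(0)^2$. Therefore
$\E\asymp\beta\asymp\sqrt\delta$. This says that $d\sqrt\delta/da\asymp1$.
Integration from $a_c$ gives $\sqrt\delta\asymp a-a_c$, and all three estimates
follow.
\end{proof}

\section{Discussion}

The formula $\psi=\max[\kappa,\lambda]$ of \cite{JW} holds for every direction
of the force. On the square lattice, and in every dimension when the force is
not normal to the surface, we have shown that outside the closed free phase it
comes from a competition between two simple poles. This gives the exact
asymptotics of the partition function, the analyticity of the adsorbed free
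energy and of the phase boundary, and the rounding (\ref{eq:fss}) of the first
order transition in a window of width $1/n$. With a tangential force the jump in
the density of visits vanishes linearly at the end $(a_c,1)$ of the phase
boundary, and the adsorption transition has crossover exponent $1/2$.

Three questions are not settled here. We have not determined the subexponential
factor in the closed free phase. For $d\ge3$ and $g=0$, Theorem \ref{th:main}
covers only the ballistic phase; the adsorbed walk should then resemble a
self-avoiding walk in $d-1$ dimensions, so for $d=3$ a pole is not expected.
Finally, the constants in Theorem \ref{th:order} depend on $g$, and the order of
the adsorption transition with no force remains open.

\end{document}
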